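\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cconv}{\overline{\mathrm{conv}}\,}

\begin{document}

\title{Instance-optimal local polynomial density ratio estimation}
\author{Claude}
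\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider estimation of the ratio $r=\dd P/\dd Q$ at a point $x\in\R^d$ from independent samples of sizes $n$ and $m$. We only assume that near $x$ the ratio lies within $L\|z-x\|^\beta$ of a polynomial with bounded coefficients. The unknown distributions need not have Lebesgue densities, and their supports are arbitrary. We construct an estimator which attains Le Cam's two-point lower bound at every pair $(P,Q)$, up to constant factors in the error and in the sample sizes. These factors depend only on the number of polynomial coefficients. We also obtain honest confidence intervals of optimal length at every pair, and a version which adapts to the smoothness.

The rate $\min(m,n)^{-2\beta/(2\beta+d)}$ for the mean squared error, which Holzmann and Meister proved for bounded densities under a geometric condition, follows as a special case. In general the two sample sizes have different exponents and may interact: at a quadratic zero of $r$ in dimension three the rate is $n^{-2\beta/(2\beta+1)}+(nm)^{-1/2}+m^{-4/3}$.
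\end{abstract}

\section{Introduction}

The ratio $r=\dd P/\dd Q$ of two probability distributions on $\R^d$ serves as a weight under covariate shift and in causal inference, and describes relative risk in spatial epidemiology, see \citet{SSK12}, \citet{LDH23} and \citet{KD95}. We study the estimation of $r(x)$ at a given point $x$ from independent samples $X_1,\ldots,X_n$ i.i.d.\ from $P$ and $Y_1,\ldots,Y_m$ i.i.d.\ from $Q$.

\citet[Theorem 7 and Corollary 8]{HM26} showed that for a $\beta$-H\"older ratio a local polynomial estimator has mean squared error of order $\min(m,n)^{-2\beta/(2\beta+d)}$. They assume that $P$ and $Q$ have Lebesgue densities $f$ and $g$ which are bounded near $x$, and that for constants $\rho_3,\rho_4>0$ and all small $h$,
\begin{equation}\label{eq:HM}
\lambda^d\big(\{z \mid \|z-x\|<h,\ g(z)\ge\rho_3\}\big)\ \ge\ \rho_4\,h^d .
\end{equation}
This excludes zeros and poles of $g$, cusps of the support and singular distributions. Their rate is optimal in the worst case over their class, but many individual pairs in that class allow faster rates.

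\smallskip

In this paper we remove all conditions on the individual distributions and determine the optimal accuracy at each pair. Let $\Omega(t)$ be the largest change of $r(x)$ which can be produced by passing to a pair $(P',Q')$ with $nH^2(P,P')+mH^2(Q,Q')\le t$ and at most twice the smoothness constants, where $H$ is the Hellinger distance. This is Le Cam's two-point lower bound at $(P,Q)$. Our main result, Theorem \ref{T:opt}, provides a single estimator with
\[
\Pr\big(|\check r(x)-r(x)|>C\,\Omega(Ct)\big)\le e^{-t},\qquad 1\le t\le c\,\min(m,n),
\]
at every pair. The constants depend only on the dimension of the space of polynomials. We also give an explicit expression for the bound, and evaluate it in a range of cases.

\smallskip

We now discuss earlier work. For smoothness at most one, \citet{K17} obtains rates for density ratios in terms of the intrinsic dimension, with logarithmic factors. Methods based on global least squares \citep{KHS09}, including recent versions for unbounded ratios \citep{LFSG26}, are analysed under integrated losses. For pointwise estimation at arbitrary smoothness, the result of \citet{HM26} is the strongest we know of.

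A second line of work treats irregular situations in one-sample problems. \citet{G05} studies regression with a degenerate design, \citet{PR16} density estimation where the density is small, and \citet{BK26} density estimation on known domains with singular boundary. The last paper uses the same notion of smoothness as we do. It goes back to \citet{SY78}, who found that soft-thresholded polynomials give the optimal weights in regression with fixed design, see also \citet{AK18}. In our problem the geometry is unknown, and the noise level depends on the unknown ratio and on both sample sizes.

A third line concerns the sharpness of two-point bounds. They give the worst-case risk for linear functionals in convex models \citep{DL91,JN09}. At individual distributions they are attained in certain shape-constrained models \citep{CLX13,WG26}, but not in others \citep{CV25}. Our model is not convex, since mixing two pairs destroys the smoothness of the ratio.

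On the methodological side, we combine the local least squares criterion of \citet{HM26} with the pairwise comparisons of $\rho$-estimation \citep{BBS17}. A supremum over all comparisons would normally cost a logarithmic factor. We avoid it by a kernel which depends on the two competing polynomials and vanishes to high order at the edge of its support.

\smallskip

Section \ref{sec:est} introduces the model and the basic estimator. Section \ref{sec:rates} contains the error bound, the optimality theorem and explicit rates. Section \ref{sec:ci} deals with confidence intervals and adaptation, and shows that the two-point bound can fail to be attainable if smoothness is expressed through derivatives. The main proofs are in Section \ref{sec:proofs}, the remaining ones in the Appendix.

We use the following notation. Let $N=\min(m,n)$, $\mu=nP+mQ$ and $B_h=\{z\mid\|z-x\|<h\}$. For $l\in\mathbb N_0$ let $\Pi$ be the space of polynomials on $\R^d$ of degree at most $l$, with dimension $D$ and norm $\|q\|_*=\max_{|\mathbf k|\le l}|q^{(\mathbf k)}(x)|$. For finite measures, $H^2(P,P')=\int(\sqrt{\dd P}-\sqrt{\dd P'})^2$. Unless stated otherwise, $c,C,C_0,C_1,\ldots$ are positive constants which depend only on $D$.

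\section{The local polynomial tournament estimator}\label{sec:est}

Fix $\cU=B_\rho$ with $\rho\in(0,\infty)$, the order $l$, and constants $\beta,L\in(0,\infty)$ and $R\in(0,\infty]$. Set
\[
w(z)=\begin{cases}L\|z-x\|^\beta,& z\in\cU,\\ \infty,& z\notin\cU,\end{cases}
\qquad\qquad \Theta=\{p\in\Pi\mid p(x)\ge0,\ \|p\|_*\le R\}.
\]

\begin{ass}[Polynomial approximation]\label{ass:model}
On $\cU$ we have $\dd P=r\,\dd Q$ for a Borel function $r:\cU\to\R$ which satisfies $|r-p|\le w$ for some $p\in\Theta$.
\end{ass}

The triples $(P,Q,p)$ which satisfy this assumption form the class $\cP(\beta,L,R)$. By Taylor's formula, for $l\ge\lceil\beta\rceil-1$ and suitable finite $L,R$ it contains the class of \citet{HM26}. We estimate $\ell(p)$ for a fixed linear functional $\ell$ on $\Pi$. The main case is $\ell(p)=p(x)=r(x)$, and $\ell(p)=p^{(\mathbf k)}(x)$ gives the partial derivatives.

If $x$ is in the support of $Q$, then $r(x)=\lim_{h\to0}P(B_h)/Q(B_h)$ is determined by $(P,Q)$. Every triple can be brought into this form, without changing $r$, by mixing in an arbitrarily small amount of a pair concentrated on $\{x\}\cup\cU^c$. Thus our lower bounds for $r(x)$ do not rest on a lack of identifiability.

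To define the estimator, let
\[
v(a)=\frac an+\frac{a^2}m\quad(a\ge0),\qquad\qquad
k_q=\Big(1-\frac{4w}{|q|}\Big)^{D+1}1\big(|q|>4w\big)\quad(q\in\Pi).
\]
Two polynomials $\pi,\pi'\in\Pi$ are compared by means of the kernel $K=k_{\pi'-\pi}/v(|\pi|+|\pi'|)$ and the statistic
\begin{equation}\label{eq:T}
T(\pi,\pi')=\frac1n\sum_{i=1}^n\big[K\,(\pi'-\pi)\big](X_i)-\frac1{2m}\sum_{j=1}^m\big[K\,(\pi'^2-\pi^2)\big](Y_j).
\end{equation}
Here $K=0$ wherever $|\pi'-\pi|\le4w$. Note that $T(\pi',\pi)=-T(\pi,\pi')$. Let $V(\pi)$ be the number of observations in the pooled sample at which $\pi+w<0$, and set
\[
\Upsilon(\pi)=\sup_{\pi'\in\Pi}T(\pi,\pi')+V(\pi).
\]
Both terms are nonnegative. We choose $\hat p\in\Theta$ with $\Upsilon(\hat p)\le\inf_\Theta\Upsilon+1$, and let $\hat r(x)=\hat p(x)$.

The criterion is a semialgebraic function of $\pi$, of the observations in $\cU$ and of the values of $w$ at these observations. Hence $\hat p$ can be selected measurably. The same applies to the other procedures below.

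\begin{remark}[Local least squares]
Consider the criterion $\widehat{\mathcal M}(\pi)=m^{-1}\sum_j[K\pi^2](Y_j)-2n^{-1}\sum_i[K\pi](X_i)$, which \citet{HM26} minimize for one fixed kernel. Then $2T(\pi,\pi')=\widehat{\mathcal M}(\pi)-\widehat{\mathcal M}(\pi')$. The numerator of our kernel restricts the comparison to points where the candidates differ by more than the approximation error, and the denominator is a variance weight. For $l=0$, the statistic $T(\pi,\pi')$ is positive when a ratio of two kernel estimators with bandwidth $(|\pi'-\pi|/(4L))^{1/\beta}$ is closer to $\pi'$ than to $\pi$.
\end{remark}

\section{Rates of convergence}\label{sec:rates}

Fix $(P,Q,p)\in\cP(\beta,L,R)$. Call $q\in\Pi$ \emph{admissible} if $\|q\|_*\le R$ and $q(x)\ge-r(x)$. The evidence in the data against the polynomial $p+q$ is measured by
\begin{equation}\label{eq:info}
\cI(q)=\int_{\{|q|>w\}}\frac{q^2}{v(r+|q|)}\,\dd Q\;+\;\mu\big(\{z\in\cU\mid (r+q+w)(z)<0\}\big).
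\end{equation}
The second term accounts for the nonnegativity of a density ratio. Set
\[
\omega(t)=\sup\big\{|\ell(q)|\ \big|\ q\text{ admissible},\ \cI(q)\le t\big\}.
\]

\begin{theorem}[Bound on the estimation error]\label{T:upper}
For all $n,m\ge1$, all $(P,Q,p)\in\cP(\beta,L,R)$ and all $t\ge1$,
\[
\Pr\big(|\ell(\hat p)-\ell(p)|>8\,\omega(C_1t)\big)\le e^{-t}.
\]
This remains true if up to $t$ observations are replaced by arbitrary values.
\end{theorem}

To discuss optimality let $\cH(P',Q')=nH^2(P,P')+mH^2(Q,Q')$, and define the two-point modulus at $(P,Q,p)$ by
\begin{equation}\label{eq:Omega}
\Omega(t)=\sup\big\{|\ell(p')-\ell(p)|\ \big|\ (P',Q',p')\in\cP(\beta,2L,2R),\ \cH(P',Q')\le t\big\}.
\end{equation}
Both moduli depend on $(n,m,t)$ only through $(n/t,m/t)$, so a constant factor in $t$ amounts to a constant factor in the sample sizes.

\begin{proposition}[Two-point bound]\label{P:lower}
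Let $(P,Q,p)\in\cP(\beta,L,R)$.
\begin{enumerate}
\item If $0<t\le N$ and $\delta<\Omega(t)$, there is a second triple in $\cP(\beta,2L,2R)$ such that every estimator, under one of the two triples, errs by more than $\delta/2$ with probability at least $e^{-2t}/4$.
\item We have $\Omega(t)\le6\,\omega(4t)$ for all $t>0$, and
\begin{equation}\label{eq:compare}
\omega(t)\le3\,\Omega(32t)+46\,|\ell(p)|\sqrt{t/N},\qquad 0<t\le N/2048 .
\end{equation}
\end{enumerate}
\end{proposition}

Thus $\hat p$ attains the two-point bound up to a term of parametric order. This term arises because $P$ and $Q$ both have total mass one, which is informative if $Q$ is strongly concentrated near $x$. A correction step, described in Section \ref{sec:proofopt}, exploits this information and leads to our main result.

\begin{theorem}[Optimality at every pair]\label{T:opt}
Let $R<\infty$. There is an estimator $\check\ell$ such that for all $(P,Q,p)\in\cP(\beta,L,R)$ and all $1\le t\le cN$,
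\[
\Pr\big(|\check\ell-\ell(p)|>C\,\Omega(Ct)\big)\le e^{-t}.
\]
The constants $c$ and $C$ depend only on $D$.
\end{theorem}

Next we evaluate the bounds for $\ell(p)=r(x)$. Suppose that for some $\gamma>0$, $\kappa\in(0,1]$ and $h_0\in(0,\rho]$,
\begin{equation}\label{eq:mass}
Q\big(\{z\in B_h\mid |q(z)|\ge\kappa\,|q(x)|\}\big)\ge\kappa\,h^\gamma,\qquad q\in\Pi,\quad 0<h\le h_0 .
\end{equation}

\begin{corollary}[Rates of convergence]\label{C:rates}
Let $(P,Q,p)\in\cP(\beta,L,R)$ with $R<\infty$. Assume \eqref{eq:mass}, and that $r(z)\le A\|z-x\|^\alpha$ holds $Q$-a.e.\ on $\cU$ for some $\alpha\in[0,\beta]$. Then $\E[|\hat r(x)-r(x)|^2]\le C'\varepsilon_{n,m}^2$ for all $n,m$, where
\[
\varepsilon_{n,m}^2=\begin{cases}
n^{-2\beta/(2\beta+\gamma-\alpha)}+m^{-2\beta/(2\beta+\gamma-2\alpha)},&\gamma\ge2\alpha,\\[2pt]
n^{-2\beta/(2\beta+\gamma-\alpha)}+n^{\gamma/\alpha-2}\,m^{1-\gamma/\alpha}+m^{-2\alpha/\gamma},&\alpha<\gamma<2\alpha,\\[2pt]
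n^{-2\alpha/(\alpha+\gamma)}+m^{-2\alpha/\gamma},&\gamma\le\alpha .
\end{cases}
\]
Assume in addition that $\gamma\notin\{\alpha,2\alpha\}$, that $Q(B_h)\le Ah^\gamma$ for all $h>0$, and that $r(z)\ge\|z-x\|^\alpha/A$ holds $Q$-a.e.\ on $\cU$. Then $\Omega(32)\ge c'\varepsilon_{n,m}$ for large $N$, so the rate is optimal at $(P,Q,p)$ in the sense of Proposition \ref{P:lower}. The constants $c',C'>0$ depend only on $D,\beta,L,R,A,\alpha,\gamma,\kappa$ and $h_0$.
\end{corollary}

The estimator does not use $\alpha,\gamma,A,\kappa$ or $h_0$. The upper bound on $r$ always holds with $\alpha=0$, and then the rate is $N^{-2\beta/(2\beta+\gamma)}$.

\begin{remark}[Examples]
Among polynomials of degree at most $l$ with supremum norm one on $[-1,1]^{d'}$, the Lebesgue measure of $\{|q|<\kappa\}$ in the cube tends to zero uniformly as $\kappa\to0$. This follows from compactness, since zero sets of such polynomials are null. Therefore \eqref{eq:mass} holds if, for some $c'>0$ and each small $h$, the restriction of $Q$ to $B_h$ dominates $c'h^\gamma$ times an affine image of Lebesgue measure on a set $G\subseteq[-1,1]^{d'}$, where $\lambda^{d'}(G)\ge c'$ and the affine map sends $0$ to $x$.

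In particular \eqref{eq:HM} implies \eqref{eq:mass} with $\gamma=d$, and we recover the pointwise rate of \citet{HM26} without upper bounds on $f$ and $g$. Further examples are densities $g(z)\asymp\|z-x\|^a$ with $a>-d$, where $\gamma=d+a$; the uniform distribution on the planar cusp $x+\{0<z_1<1,\ |z_2|<z_1^b\}$ with $b\ge1$, where $\gamma=1+b$; and the uniform distribution on a $d'$-dimensional cube containing $x$, where $\gamma=d'$.
\end{remark}

\begin{remark}[Interaction of the sample sizes]
Let $d=3$ and $\beta>2$, and suppose that $g\asymp1$ and $r(z)\asymp\|z-x\|^2$ on $\cU$. Then the optimal rate is
\[
n^{-2\beta/(2\beta+1)}+(nm)^{-1/2}+m^{-4/3},
\]
which is polynomially faster than the worst-case rate $N^{-2\beta/(2\beta+3)}$. The middle term dominates for $m^{(2\beta+1)/(2\beta-1)}\ll n\ll m^{5/3}$. It vanishes if either sample is infinite, so it does not appear in either of the two density estimation problems obtained by treating $P$ or $Q$ as known.
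\end{remark}

\begin{remark}[Limitations]
Unlike the estimator of \citet{HM26}, ours needs an upper bound $L$, or the selection rule of Theorem \ref{T:adapt}. It involves a non-convex optimization for which we give no efficient algorithm, and our constants grow quickly with $D$.
\end{remark}

\section{Confidence intervals and adaptation}\label{sec:ci}

An estimator can always be superefficient at one triple, which is why Proposition \ref{P:lower} involves two. For confidence intervals the upper and the lower bound hold under the same triple.

\begin{theorem}[Confidence intervals]\label{T:ci}
Let $R<\infty$ and $1\le t\le cN$. There is an interval $J_t$, computed from the data, which under every triple in $\cP(\beta,L,R)$ satisfies
\[
\Pr\big(\ell(p)\in J_t\ \text{ and }\ \mathrm{length}(J_t)\le C\,\Omega(Ct)\big)\ge1-e^{-t}.
\]
Conversely, any interval $J$ with coverage probability at least $0.95$ throughout $\cP(\beta,2L,2R)$ satisfies $\Pr(\mathrm{length}(J)\ge\Omega(0.1))\ge0.4$ under every triple in $\cP(\beta,L,R)$.
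\end{theorem}

For adaptation we follow the principle of \citet{L90}. Consider classes $\cP_j=\cP(\beta_j,L_j,R_j)$, $j=1,\ldots,M$, with common $l$ and $\cU$, for which $w_j$ and $R_j$ are nondecreasing in $j$. Denote the associated objects by $\Theta_j$, $\Upsilon_j$ and $\omega_j$. Given $t\ge1$, set $t_j=t+2\log(j+1)$. With $C_0$ from Lemma \ref{L:unif}, let $\hat\jmath$ be the smallest index for which some $\tilde p\in\Theta_{\hat\jmath}$ satisfies $\Upsilon_i(\tilde p)\le C_0t_i$ for all $i\ge\hat\jmath$. Such a $\tilde p$ is our estimator, and $\tilde p=0$ if there is none.

\begin{theorem}[Adaptation]\label{T:adapt}
For every $j$ and every $(P,Q,p)\in\cP_j$,
\[
\Pr\big(|\ell(\tilde p)-\ell(p)|>8\,\omega_j(C_1t_j)\big)\le e^{-t}.
\]
In particular, let $\rho\le1$, $L_j=L$, $R_j=R<\infty$, $t=M=\lceil\log N\rceil$ and $\beta_j=(l+1)(M+1-j)/M$. Then for every $\beta\in(0,l+1]$ and $\gamma>0$, uniformly over the triples in $\cP(\beta,L,R)$ which satisfy \eqref{eq:mass},
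\[
\E\big[|\tilde p(x)-r(x)|^2\big]=\mathcal O\big((\log N/N)^{2\beta/(2\beta+\gamma)}\big).
\]
\end{theorem}

Finally we show that the form of Assumption \ref{ass:model} matters. Let $\beta=2$, $l=1$, $x=0$, $\rho=1$ and $\ell(p)=p(0)$. Let $\cP^{\mathrm{diff}}$ consist of the triples for which $r$ is continuously differentiable with Taylor polynomial $p$, $r(0)\ge0$, and
\[
|r(z)|\le2,\qquad|\partial_jr(z)|\le2,\qquad|\partial_jr(z)-\partial_jr(0)|\le2\|z\|,\qquad z\in\cU,\ j\le d.
\]
This is the smoothness condition of \citet{HM26}. Define $\Omega^{\mathrm{diff}}$ as in \eqref{eq:Omega} with alternatives from $\cP^{\mathrm{diff}}$.

\begin{proposition}[Failure of the two-point bound under derivative constraints]\label{P:counter}
Let $d=10$, $m=n$ and $h=n^{-1/60}$. There are distributions $Q_n$ such that at $P=Q=Q_n$, $r\equiv1$, we have $\Omega^{\mathrm{diff}}(t)=\mathcal O(h^2)$ for each fixed $t$, while every interval with coverage probability at least $0.95$ throughout $\cP^{\mathrm{diff}}$ has length at least $h/2$ with probability at least $0.9-o(1)$.
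\end{proposition}

\section{Proofs}\label{sec:proofs}

Fix $(P,Q,p)\in\cP(\beta,L,R)$. We have $r\ge0$ $\mu$-a.e.\ on $\cU$, and we disregard the exceptional null set when bounding integrands. For $u>0$ let $\psi(u)=u^2/v(r+u)$, a function of $z\in\cU$, and let $\psi(0)=0$. Then $\psi$ is nondecreasing in $u$ and bounded by $m$, and for $b\ge1$ we have $\psi(bu)\le b^2\psi(u)$ and $v(bu)\le b^2v(u)$. Set
\[
\Delta(q)=\int k_q\,\psi(|q|)\,\dd Q,\qquad\cB_s=\{q\in\Pi\mid\Delta(q)\le s\}.
\]

We use Auerbach's classical choice of a basis. A compact set in $\Pi$ contains a basis of its span with maximal absolute determinant. By Cramer's rule, all elements of the set have coordinates in $[-1,1]$ in this basis. We call it a \emph{maximal basis}.

\subsection{Preparatory lemmas}

The following five lemmas are proved in Appendix \ref{sec:lemmas}. The first one is the reason for the exponent $D+1$ in the kernel.

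\begin{lemma}\label{L:env}
For $s>0$,
\begin{equation}\label{eq:env}
\int\sup_{q\in\cB_s}k_q^2\,\psi(|q|)\,\dd Q\le Cs .
\end{equation}
Moreover, every $q$ in the closed convex hull $\cconv\cB_s$ satisfies
\begin{equation}\label{eq:hull}
\int_{\{|q|>8w\}}\psi(|q|)\,\dd Q\le Cs,\qquad\cI(q/8)\le Cs+\mu(p+q+w<0).
\end{equation}
\end{lemma}

\begin{lemma}\label{L:unif}
There is $C_0\ge7$ such that for $t\ge1$, with probability at least $1-e^{-t}/2$,
\[
T(p,p+q)\le C_0t-\Delta(q)/32\qquad\text{for all }q\in\Pi .
\]
\end{lemma}

\begin{lemma}\label{L:helly}
Let $\cC\subseteq\Pi$ be the intersection of a closed convex set and an open half-space. If $\mu(\pi+w<0)\ge s$ for all $\pi\in\cC$, then for $u\ge0$,
\[
\Pr\big(V(\pi)\le u\text{ for some }\pi\in\cC\big)\le(D+1)\exp\Big(1+u-\frac s{2D+2}\Big).
\]
\end{lemma}

A \emph{perturbation} is a triple $(P_1,Q_1,p_1)$ of two finite measures and a polynomial $p_1\in\Pi$ with $p_1(x)\ge0$ and $\|p_1\|_*\le3R/2$, such that on $\cU$ we have $\dd P_1=r_1\,\dd Q_1$ and $|r_1-p_1|\le3w/2$. Its \emph{defect} is $|P_1(\R^d)-Q_1(\R^d)|$.

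\begin{lemma}\label{L:alt}
For each admissible $q$ there is a perturbation with $p_1=p+q/2$, $|r_1-r-q/2|\le w/2$ and $\cH(P_1,Q_1)\le8\,\cI(q)$.
\end{lemma}

\begin{lemma}\label{L:norm}
If a perturbation has defect $\delta$ and $\cH(P_1,Q_1)\le t\le N/256$, then $\delta\le4\sqrt{t/N}$ and
\[
|\ell(p_1-p)|\le\tfrac32\,\Omega(4t)+2\,|\ell(p)|\,\delta .
\]
If moreover $p_1=p$, then $|\ell(p)|\,\delta\le2\,\Omega(4t)$.
\end{lemma}

\subsection{Proofs of Theorem \ref{T:upper} and Proposition \ref{P:lower}}

\begin{proof}[Proof of Theorem \ref{T:upper}]
Let $s=96C_0t$. We show that with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:master}
\begin{gathered}
\Upsilon(p)\le C_0t,\quad\text{and every }p+q\in\Theta\text{ with }\Upsilon(p+q)\le2C_0t\\
\text{satisfies }q\in\cB_s\text{ and }|\ell(q)|\le8\,\omega(C_1t).
\end{gathered}
\end{equation}
This implies the theorem. Indeed, each summand in \eqref{eq:T} is bounded by one in absolute value, see \eqref{eq:summands}. Replacing up to $t$ observations therefore changes $\Upsilon$ by at most $3t$, so that the original criterion satisfies $\Upsilon(\hat p)\le\Upsilon(p)+6t+1\le2C_0t$.

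Since $p+w\ge r$, we have $V(p)=0$ almost surely. On the event of Lemma \ref{L:unif} it follows that $\Upsilon(p)\le C_0t$. On the same event, $\Upsilon(p+q)\le2C_0t$ implies $V(p+q)\le2C_0t$ and
\[
2C_0t\ge T(p+q,p)=-T(p,p+q)\ge\Delta(q)/32-C_0t,
\]
so that $q\in\cB_s$. Now consider the two deterministic sets
\[
\cC_\pm=\big\{p+q\in\Theta\ \big|\ q\in\cconv\cB_s,\ \pm\ell(q)>8\,\omega(C_1t)\big\}.
\]
If $p+q\in\cC_\pm$, then $q/8$ is admissible, and so $\cI(q/8)>C_1t$ by the definition of $\omega$. From \eqref{eq:hull} we get $\mu(p+q+w<0)\ge(C_1-C)t$. For large $C_1$, Lemma \ref{L:helly} shows that $V>2C_0t$ on $\cC_+\cup\cC_-$ with probability at least $1-e^{-t}/2$. This proves \eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lower}]
1. Choose a triple in \eqref{eq:Omega} with $|\ell(p')-\ell(p)|>\delta$, and let $\Pr'$ be the law of the data under it. Since $1-y/2\ge e^{-y}$ on $[0,1]$, the Hellinger affinity of $\Pr$ and $\Pr'$ is at least $e^{-t}$. By the Cauchy--Schwarz inequality, every event $E$ satisfies
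\begin{equation}\label{eq:lecam}
e^{-t}\le\Pr(E)^{1/2}+\Pr'(E^c)^{1/2}.
\end{equation}
Apply this to the event that the estimator differs from $\ell(p)$ by more than $\delta/2$.

2. Inequality \eqref{eq:compare} follows from Lemma \ref{L:alt} and from Lemma \ref{L:norm} with $8t$ in place of $t$.

For the other bound take a triple in \eqref{eq:Omega}, with ratio $r'$, and set $q=p'-p$. Then $q/6$ is admissible and $|r'-r-q|\le3w$. Let $g,g'$ be densities of $Q,Q'$ with respect to a common dominating measure. On $\cU$ the integrand of $\cH(P',Q')$ is $n(\sqrt{rg}-\sqrt{r'g'})^2+m(\sqrt g-\sqrt{g'})^2$. Where $r'<0$ we have $g'=0$ a.e., and the integrand equals $(nr+m)g$. Where $r'\ge0$, minimization over $g'$ bounds it from below by
\begin{equation}\label{eq:profile}
\frac{nm(\sqrt r-\sqrt{r'})^2}{nr'+m}\,g\ \ge\ \frac{(r-r')^2}{4\,v(\max(r,r'))}\,g\ \ge\ \frac14\,\psi(|r-r'|)\,g .
\end{equation}
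Now $|q|/6>w$ implies $|r-r'|\ge|q|/6$, and $r+q/6+w<0$ implies $r'<0$. Using $\psi\le m$ on $\{r'<0\}$, we obtain $\cI(q/6)\le4\,\cH(P',Q')\le4t$.
\end{proof}

\subsection{Proofs of Theorems \ref{T:opt} and \ref{T:ci}}\label{sec:proofopt}

\begin{proof}[Proof of Theorem \ref{T:ci}]
For the lower bound apply \eqref{eq:lecam} with $t=0.1$ and $E=\{\ell(p')\in J\}$. Under $\Pr$, the interval contains both $\ell(p)$ and $\ell(p')$ with probability at least $(e^{-0.1}-\sqrt{0.05})^2-0.05>0.4$. Now let $|\ell(p')-\ell(p)|$ approach $\Omega(0.1)$.

For the upper bound it suffices to obtain an exceptional probability $Ce^{-t}$, since $t$ can then be replaced by $t+\log C$. Splitting both samples into three parts changes only the constants, so we may assume that we have three independent copies of the data. We take $c$ so small that Lemma \ref{L:norm} applies at each use below.

The first copy localizes $p$. The second selects a moment equation whose variance is small because both distributions have mass one. The third checks that equation.

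\smallskip
\emph{Step 1: Localization.} From the first copy compute $\cA=\{\pi\in\Theta\mid\Upsilon(\pi)\le C_0t\}$. If $\cA$ is empty, so is $J_t$. We condition on the first copy and assume \eqref{eq:master}, so that $p\in\cA\subseteq p+\cB_{96C_0t}$. On $\cU$ define
\[
\bar r=w+\sup_{\pi\in\cA}|\pi|,\qquad F=\sup_{\pi\in\cA}|\pi-p| .
\]
The function $\bar r$ is observable, and
\begin{equation}\label{eq:rbar}
|r|\le\bar r,\qquad w\le\bar r,\qquad F\le2\bar r,\qquad\bar r-r\le F+2w .
\end{equation}
Let $(q_i)$ be a maximal basis of the closure of $\cA-p$. Then $F\le D\max_i|q_i|$, so \eqref{eq:hull} gives $\int_{\{F>8Dw\}}\psi(F)\,\dd Q\le Ct$.

Let $\nu=(1/n+1/m)^{-1}\in[N/2,N]$. For $\eta\in(0,1/2]$ define
\[
\phi=\frac{(\eta\bar r-w)_+}{v(\bar r)},\qquad\xi=\frac{\eta\nu-\phi}n,\qquad\zeta=\frac{\phi\bar r-\eta\nu}m .
\]
We set $\phi=0$ outside $\cU$ and where $\bar r=0$, and products with $\phi$ vanish wherever $\phi$ does. Since $\phi\le\eta n$ and $\phi\bar r\le\eta m$, we have $|\xi|,|\zeta|\le\eta$. Further,
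\begin{equation}\label{eq:xizeta}
\xi-\zeta=\min(\eta,w/\bar r)\qquad\text{on }\cU\cap\{\bar r>0\}.
\end{equation}
The variance and the bias of the moment equation are controlled by
\[
S=S(\eta)=n\int\xi^2\,\dd P+m\int\zeta^2\,\dd Q+\int\phi\,w\,\dd Q .
\]
We claim that
\begin{equation}\label{eq:key}
\frac1m\int\phi^2(F+w)^2\,\dd Q\le\int\frac{\phi\,(F+w)^2}{\bar r}\,\dd Q\le C\,(t+\eta S).
\end{equation}
The first inequality holds since $\phi\bar r\le m$. On $\{F>8Dw\}$ the second integrand is at most $36\,\psi(F)$, because $\phi/\bar r\le1/v(\bar r)\le9/v(r+F)$. Elsewhere it is at most $C\eta\,\phi w$, because $w\le\eta\bar r$ where $\phi>0$.

\smallskip
\emph{Step 2: A lower bound for $\Omega$.} From $\eta\nu=n\xi+\phi=\phi\bar r-m\zeta$ and \eqref{eq:xizeta},
\begin{align*}
\eta\nu\Big(\int\xi\,\dd P-\int\zeta\,\dd Q\Big)
&=n\int\xi^2\,\dd P+m\int\zeta^2\,\dd Q+\int\phi\,(r\xi-\bar r\zeta)\,\dd Q\\
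&=S-\int\phi\,(\bar r-r)\Big(\frac w{\bar r}+\zeta\Big)\dd Q\ \ge\ \frac34S-C(t+\eta S).
\end{align*}
The last step uses $\phi(\bar r-r)|\zeta|\le m\zeta^2/4+\phi^2(\bar r-r)^2/m$, \eqref{eq:rbar} and \eqref{eq:key}. Hence there are constants $\eta_0\le1/2$ and $C_2\ge4$ such that the right side is at least $S/2$ whenever $\eta\le\eta_0$ and $S\ge C_2t$.

For such $\eta$ let $\dd P_1=(1+t\xi/S)\,\dd P$ and $\dd Q_1=(1+t\zeta/S)\,\dd Q$. Then $\cH(P_1,Q_1)\le t^2/S\le t$, and by \eqref{eq:xizeta} the new ratio satisfies $|r_1-r|\le2(t/S)\,|r|\,|\xi-\zeta|\le w/2$. Thus $(P_1,Q_1,p)$ is a perturbation with defect at least $t/(2\eta\nu)$, and Lemma \ref{L:norm} yields $|\ell(p)|\,t/(\eta\nu)\le4\,\Omega(4t)$.

Another perturbation is obtained by adding an atom of mass $t/N$ outside $\cU$ to the distribution with the smaller sample. It yields $|\ell(p)|\,t/N\le2\,\Omega(4t)$.

Let $\eta^*$ be the largest point of the grid $\{\eta_02^{-j}\mid j\ge0\}$ with $S(\eta^*)<C_2t$. It exists since $S(\eta)\le(n+2m)\eta^2$. We use the first perturbation at $2\eta^*$ if $\eta^*<\eta_0$, and the second one otherwise, to obtain
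\begin{equation}\label{eq:scale}
|\ell(p)|\,t/(\eta^*\nu)\le C\,\Omega(4t).
\end{equation}

\smallskip
\emph{Step 3: Choice of $\eta$.} The statistic $\hat S(\eta)=\sum_i\xi^2(X_i)+\sum_j[\zeta^2+\phi w/m](Y_j)$ is a sum of independent variables with values in $[0,1]$, and it has mean $S$. Hence $\E e^{\hat S}\le e^{2S}$ and $\E e^{-\hat S}\le e^{-S/2}$, so that with probability at least $1-2e^{-u}$,
\begin{equation}\label{eq:chernoff}
\hat S\le2S+u,\qquad S\le2\hat S+2u .
\end{equation}
Let $\hat\eta$ minimize $(\hat S(\eta)+t)/\eta$ over the grid, using the second copy. With probability at least $1-Ce^{-t}$, \eqref{eq:chernoff} holds at every grid point $2^j\eta^*$ with $u=t+|j|$. Comparison with $\eta^*$ then gives $(\hat S(\hat\eta)+t)/\hat\eta\le Ct/\eta^*$. Writing $\hat\eta=2^j\eta^*$, we infer $2^{-j}\le C$ and hence $|j|/\hat\eta\le C/\eta^*$. Therefore $\Sigma=S(\hat\eta)+t$ satisfies $\Sigma/\hat\eta\le Ct/\eta^*$, and \eqref{eq:scale} gives
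\begin{equation}\label{eq:scale2}
|\ell(p)|\,\Sigma/(\hat\eta\nu)\le C\,\Omega(4t).
\end{equation}
From now on we also condition on such a second copy, and take $\eta=\hat\eta$.

\smallskip
\emph{Step 4: The interval and its coverage.} From the third copy compute $V$, $\hat\Sigma=\hat S(\eta)+t$ and
\[
U(\pi)=\frac1m\sum_j[\phi\pi](Y_j)-\frac1n\sum_i\phi(X_i).
\]
We have
\[
U(p+q)=\sum_i\xi(X_i)+\sum_j\Big[\zeta+\frac{\phi\,(p-\bar r)}m\Big](Y_j)+\sum_j\frac{[\phi q](Y_j)}m ,
\]
and the mean differs from $\int\phi q\,\dd Q$ by at most $\int\phi w\,\dd Q\le\Sigma$. For $q$ in the maximal basis from Step 1, \eqref{eq:rbar} and \eqref{eq:key} show that each of the three sums has summands bounded by $2$ and variance at most $C\Sigma$. By Bernstein's inequality, linearity in $q$ and \eqref{eq:chernoff}, with probability at least $1-Ce^{-t}$,
\[
\Big|U(p+q)-\int\phi q\,\dd Q\Big|\le C_3\Sigma\quad\text{for all }q\in\cA-p,\qquad\Sigma/3\le\hat\Sigma\le2\Sigma .
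\]
Retain those $\pi\in\cA$ for which $V(\pi)=0$ and $|U(\pi)|\le3C_3\hat\Sigma$. Let $J_t$ be the smallest closed interval which contains their values $\ell(\pi)$. On the above event $p$ is retained, and all retained polynomials lie in the closed convex set
\[
\cC=\Big\{p+q\in\cconv\cA\ \Big|\ \Big|\int\phi q\,\dd Q\Big|\le7C_3\Sigma\Big\},
\]
which does not depend on the third copy.

\smallskip
\emph{Step 5: Length.} Let $p+q\in\cC$ satisfy $\mu(p+q+w<0)<(2D+2)t$. Then $|q|\le F$, the polynomial $q/8$ is admissible, and $\cI(q/8)\le Ct$ by \eqref{eq:hull}. Lemma \ref{L:alt} provides a perturbation with $p_1=p+q/16$, $|r_1-r-q/16|\le w/2$ and $\cH(P_1,Q_1)\le Ct$. Using $\eta\nu=n\xi+\phi=\phi\bar r-m\zeta$ again,
\begin{align*}
\eta\nu\,\big(P_1(\R^d)-Q_1(\R^d)\big)={}&n\int\xi\,\dd(P_1-P)+m\int\Big[\zeta+\frac{\phi\,(r_1-\bar r)}m\Big]\dd(Q_1-Q)\\
&+\int\phi\,(r_1-r)\,\dd Q .
\end{align*}
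The last term is at most $C\Sigma$ in absolute value, by the definitions of $\cC$ and $S$. The same holds for the first two terms, by \eqref{eq:rbar}, \eqref{eq:key} and the elementary inequality
\[
\Big|\int\varphi\,\dd(P_1-P)\Big|\le2\,\|\varphi\|_{L_2(P)}\,H(P,P_1)+\|\varphi\|_\infty\,H^2(P,P_1).
\]
So the defect is at most $C\Sigma/(\eta\nu)$. Lemma \ref{L:norm} and \eqref{eq:scale2} now give $|\ell(q)|\le C_4\Omega(C_4t)$.

Consequently $\mu(\pi+w<0)\ge(2D+2)t$ for every $\pi$ in the two sets $\{p+q\in\cC\mid\pm\ell(q)>C_4\Omega(C_4t)\}$. By Lemma \ref{L:helly} with $u=0$, they contain no retained polynomial, except with probability $Ce^{-t}$. Then $J_t$ has length at most $2C_4\Omega(C_4t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:opt}]
We intersect confidence intervals as in \citet{DLLO16}. Consider $J_j$ for the integers $1\le j\le cN$. Let $\hat\jmath$ be the smallest index for which $\bigcap_{j\ge\hat\jmath}J_j$ is nonempty, and let $\check\ell$ be the midpoint of this intersection, or $0$ if there is no such index. For $i\le cN$, with probability at least $1-2e^{-i}$ the event in Theorem \ref{T:ci} holds for all $j\ge i$. Then $\hat\jmath\le i$, so both $\check\ell$ and $\ell(p)$ lie in $J_i$, and $|\check\ell-\ell(p)|\le C\,\Omega(Ci)$. Take $i=\lceil t\rceil+1$ and adjust the constants.
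\end{proof}

\appendix

\section{Remaining proofs for Section \ref{sec:rates}}

\begin{proof}[Proof of Corollary \ref{C:rates}]
Here constants may depend on the parameters listed in the corollary. We first show that for real $n,m\ge1$, $t\ge1$ and $h\ge m^{-1/\gamma}$,
\begin{equation}\label{eq:bandwidth}
\omega(t)\le C\,t^{\beta/\gamma}\big(h^\beta+(nh^\gamma)^{-1}+a(h)+b(h)\big),
\end{equation}
where $a(h)=(nh^{\gamma-\alpha})^{-1/2}$ and $b(h)=(mh^{\gamma-2\alpha})^{-1/2}$.

Let $\bar h=(4t/\kappa)^{1/\gamma}h$. If $\bar h>h_0$, then \eqref{eq:bandwidth} follows from $\omega(t)\le R$. Otherwise let $\cI(q)\le t$ and $\delta=\kappa|q(x)|$. We may assume that $\delta>L\bar h^\beta$. By \eqref{eq:mass} and the monotonicity of $\psi$,
\[
\delta^2\le\tau\,v(y+\delta),\qquad\text{where }y=A\bar h^\alpha\text{ and }\tau=\frac t{\kappa\bar h^\gamma}=\frac1{4h^\gamma}\le\frac m4 .
\]
Hence $\delta^2/2\le\tau\delta/n+\tau y/n+2\tau y^2/m$. Solving for $\delta$ gives \eqref{eq:bandwidth}.

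Let $h_1=n^{-1/(2\beta+\gamma-\alpha)}$ and $h_2=m^{-1/\gamma}$. We choose $h$ as follows.
\begin{itemize}
\item If $\gamma\ge2\alpha$, take $h=\max(h_1,m^{-1/(2\beta+\gamma-2\alpha)})\ge h_2$. Each of the four terms in \eqref{eq:bandwidth} is at most $h^\beta$.
\item If $\gamma\le\alpha$, take $h=\max(n^{-1/(\alpha+\gamma)},h_2)$. Each term is at most $h^\alpha$.
\item If $\alpha<\gamma<2\alpha$, then $a$ decreases, $b$ increases, and they cross at $h_3=(m/n)^{1/\alpha}$. The three summands of $\varepsilon_{n,m}^2$ are the squares of $a(h_1)=h_1^\beta$, $a(h_3)=b(h_3)$ and $b(h_2)=h_2^\alpha$. For $h=\max(h_2,\min(h_1,h_3))$ it follows that $h^\beta,a(h),b(h)\le\varepsilon_{n,m}$. If $h\ge h_1$, then $(nh^\gamma)^{-1}\le h_1^\beta$. Otherwise $h\ge h_3$, so $a(h)\le b(h)\le h^\alpha$ and $(nh^\gamma)^{-1}=a(h)^2/h^\alpha\le a(h)$.
\end{itemize}
In all cases $\omega(t)\le Ct^{\beta/\gamma}\varepsilon_{n,m}$. Integrating the tail bound of Theorem \ref{T:upper} proves the first claim.

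For the second claim consider a constant $q=\delta\in(0,R]$. Summing over the shells $B_h\setminus B_{h/2}$ with $h=2^{-j}(\delta/L)^{1/\beta}$, $j\ge0$, we get
\[
\cI(\delta)\le C\delta^2\sum_hh^\gamma\min\Big(\frac n{h^\alpha+\delta},\frac m{(h^\alpha+\delta)^2}\Big).
\]
The first entry of the minimum gives the bound $Cn\delta^{2+(\gamma-\alpha)/\beta}$ if $\gamma>\alpha$, and $Cn\delta^{1+\gamma/\alpha}$ if $\gamma<\alpha$. The second gives $Cm\delta^{2+(\gamma-2\alpha)/\beta}$ if $\gamma>2\alpha$, and $Cm\delta^{\gamma/\alpha}$ if $\gamma<2\alpha$. If $\alpha<\gamma<2\alpha$, splitting the sum at $h_3$ also gives $C\delta^2n^{2-\gamma/\alpha}m^{\gamma/\alpha-1}$.

Each summand of $\varepsilon_{n,m}^2$ corresponds to one of these bounds. Using the bound for the largest summand, we find $\cI(c\,\varepsilon_{n,m})\le1$ for small $c$, so that $\omega(1)\ge c\,\varepsilon_{n,m}$. Now apply \eqref{eq:compare} with $t=1$. Its last term vanishes if $\alpha>0$, since then $r(x)=0$, and it is $o(\varepsilon_{n,m})$ if $\alpha=0$.
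\end{proof}

\section{Remaining proofs for Section \ref{sec:ci}}

\begin{proof}[Proof of Theorem \ref{T:adapt}]
The triple lies in $\cP_i$ for all $i\ge j$. Since $\sum_ie^{-t_i}\le e^{-t}$, with probability at least $1-e^{-t}$ statement \eqref{eq:master} holds for every such class at level $t_i$. Then $\hat\jmath\le j$, so $\tilde p\in\Theta_j$ and $\Upsilon_j(\tilde p)\le C_0t_j$. The first claim follows from \eqref{eq:master}.

For the second claim and large $N$, choose $j$ with $\beta-(l+1)/M\le\beta_j\le\beta$, and let $s=C_1t_j=\mathcal O(\log N)$. Apply \eqref{eq:bandwidth} with $\alpha=0$ at level one, for the sample sizes $n/s$ and $m/s$. Its constant is uniform in $\beta_j\le l+1$, so that
\[
\omega_j(s)=\mathcal O\big((s/N)^{\beta_j/(2\beta_j+\gamma)}\big)=\mathcal O\big((\log N/N)^{\beta/(2\beta+\gamma)}\big).
\]
The exceptional event contributes at most $R^2/N$ to the risk.
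\end{proof}

\begin{proof}[Proof of Proposition \ref{P:counter}]
Let $\epsilon=n^{-1/2}/h$, and let $Q_n$ be uniform on $[0,h]^9\times\{h,h+\epsilon\}$. For large $n$ this set lies in $\cU$.

Let $r'$ be the ratio of an alternative in the definition of $\Omega^{\mathrm{diff}}(t)$. The bounds on the integrand of $\cH$ in and before \eqref{eq:profile} give $\int(r'-1)^2\,\dd Q_n=\mathcal O(1/n)$. Hence for some $y\in[0,h]^9$ both $r'(y,h)$ and $r'(y,h+\epsilon)$ equal $1+\mathcal O(n^{-1/2})$. By the mean value theorem, $\partial_{10}r'(0)=\mathcal O(n^{-1/2}/\epsilon+h)=\mathcal O(h)$. Taylor's formula now shows that the affine function $r'(0)-1+\sum_{j\le9}\partial_jr'(0)y_j$ has root mean square $\mathcal O(h^2)$ on $[0,h]^9$. By scaling and equivalence of norms, $r'(0)-1=\mathcal O(h^2)$.

For the lower bound we resample, as in \citet{B20}. Draw $M=\lceil n^2\log n\rceil$ independent points $Z_i$ from $Q_n$, and let $Q'$ be their empirical distribution. Put $\sigma=hn^{-4/9}/\log n$. Except with probability $M^2(2\sigma/h)^9=o(1)$, the points are more than $\sigma$ apart. Choose a smooth $\varphi:\R^{10}\to[0,1]$ with $\varphi(0)=1$ and support in $B_{1/2}$, and set
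\[
r'(z)=1+\frac12\Big(z_{10}-h-\epsilon\sum_{i:\,Z_{i,10}=h+\epsilon}\varphi\big((z-Z_i)/\sigma\big)\Big).
\]
If the points are separated, then $r'(Z_i)=1$ for all $i$, and $r'(0)=1-h/2$. Moreover $\nabla r'-\nabla r'(0)$ vanishes on $B_{h/2}$ and is $\mathcal O(\epsilon/\sigma)=o(h)$ elsewhere. So for large $n$ the pair $(Q',Q')$ with ratio $r'$ belongs to $\cP^{\mathrm{diff}}$.

Averaged over the $Z_i$, the law of $2n$ draws from $Q'$ is within total variation distance $4n^2/M=o(1)$ of $Q_n^{\otimes2n}$, since the two laws agree when no index is drawn twice. Therefore under $Q_n$ the interval contains $1-h/2$ with probability at least $0.95-o(1)$. It also contains $1$ with probability at least $0.95$.
\end{proof}

\section{Proofs of technical lemmas}\label{sec:lemmas}

For each $z$, the functions of $q$ in the first two proofs are continuous on $\{q(x)=0\}$ and on $\{q(x)\ne0\}$. Suprema over $\cB_s$ may therefore be taken over a fixed countable subset which is dense in both parts of $\cB_s$.

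\begin{proof}[Proof of Lemma \ref{L:env}]
By monotone convergence it suffices to prove \eqref{eq:env} for a finite set $\cB\subseteq\cB_s$. Let $F=\max_{q\in\cB}|q|$. Use coordinates with respect to a maximal basis of $\cB$. For $j\ge0$, partition the coordinate cube into at most $(2^{j+3}D)^D$ cubes of side $2^{-j-2}/D$. Form $\cB^{(j)}$ by picking one element of $\cB$ from each occupied cube. Then every $q\in\cB$ has a partner $q'\in\cB^{(j)}$ with $|q-q'|\le2^{-j-2}F$ everywhere.

The integrand vanishes where $F\le4w$. At any other point let $\sigma=1-4w/F$, and choose $j$ with $2^{-j-1}<\sigma\le2^{-j}$. At this point some $q'\in\cB^{(j)}$ satisfies $|q'|\ge(1-\sigma/2)F$. It follows that $1-4w/|q'|\ge\sigma/2$ and $\psi(|q'|)\ge\psi(F)/4$. Hence
\[
\max_{q\in\cB}k_q^2\,\psi(|q|)=\sigma^{2D+2}\,\psi(F)\le2^{-j(D+1)}\,2^{D+3}\,k_{q'}\,\psi(|q'|).
\]
We sum the right side over $j$ and $q'\in\cB^{(j)}$ and integrate. This gives the bound
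\[
2^{D+3}\sum_{j\ge0}2^{-j(D+1)}(2^{j+3}D)^D\,s=16\,(16D)^Ds .
\]

By Carath\'eodory's theorem, a polynomial $q$ in the convex hull of $\cB_s$ satisfies $|q|\le\max_{0\le i\le D}|q_i|$ for some $q_i\in\cB_s$. Since $k_{q_i}\ge2^{-D-1}$ where $|q_i|>8w$, the first bound in \eqref{eq:hull} holds with $C=(D+1)2^{D+1}$. It extends to the closure by Fatou's lemma. The second bound follows, because $r+q/8+w<0$ implies $p+q+w\le r+2w+q<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:unif}]
Let $a=|p|+|p+q|$, $b=p+q/2$ and $K=k_q/v(a)$. Then
\[
T(p,p+q)=\sum_if_q(X_i)-\sum_jg_q(Y_j),\qquad f_q=Kq/n,\quad g_q=Kqb/m .
\]
Since $|q|\le a$ and $|b|\le a/2$, we have
\begin{equation}\label{eq:summands}
|f_q|\le1,\qquad|g_q|\le1,
\end{equation}
and this holds for any two polynomials. Where $k_q>0$ we have $|r-p|\le|q|/4$. There it follows that
\[
q\,(r-b)\le-q^2/4,\qquad r\le5a/4,\qquad a/2\le r+|q|\le3a,
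\]
and hence $k_q\psi(|q|)/4\le Kq^2\le9k_q\psi(|q|)$. Consequently
\begin{align}
\E\,T(p,p+q)&=\int Kq\,(r-b)\,\dd Q\le-\Delta(q)/16,\label{eq:mean}\\
nr f_q^2+m g_q^2&=K^2q^2\Big(\frac rn+\frac{b^2}m\Big)\le\frac54\,k_qKq^2\le12\,k_q^2\,\psi(|q|).\label{eq:var}
\end{align}

We use two standard facts. Let $\mathcal F$ be a countable class of functions bounded by one, with $\sup_{f\in\mathcal F}|f|=F$, and let $W=\sup_{f\in\mathcal F}|\sum_{i\le n}(f(X_i)-\E f(X_i))|$ and $\sigma^2=n\int F^2\,\dd P$. First, if the subgraphs of $\mathcal F$ have VC dimension at most $k$, then $\E W\le C_k\,\sigma$ \citep[Theorems 2.6.7 and 2.14.1]{VW96}. Second, by Talagrand's inequality \citep{B02}, $W\le C(\E W+\sigma\sqrt u+u)$ with probability at least $1-e^{-u}$, for a universal $C$.

After distinguishing the signs of $p$, $q$ and $p+q$ and clearing denominators, the condition $y<f_q(z)$ becomes a Boolean combination of polynomial inequalities in the $D$ coefficients of $q$. Their number and degrees are bounded in terms of $D$. By \citet[Theorem 2.2]{GJ95}, a class defined in this way has VC dimension bounded in terms of $D$. The same holds for $g_q$.

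By \eqref{eq:var} and \eqref{eq:env}, we have $\sigma^2\le Cs$ both for $\{f_q\mid q\in\cB_s\}$ with the first sample and for $\{g_q\mid q\in\cB_s\}$ with the second. Take $s=2^j$ and $u=t+j+3$ for $j\ge0$. Except with probability $\sum_j2e^{-t-j-3}\le e^{-t}/2$, we obtain for all $j$ that
\[
\sup_{q\in\cB_{2^j}}\big|T(p,p+q)-\E\,T(p,p+q)\big|\le C\big(\sqrt{2^ju}+u\big)\le2^j/64+C't .
\]
For given $q$, the smallest $j\ge0$ with $\Delta(q)\le2^j$ satisfies $2^j\le1+2\Delta(q)$. Together with \eqref{eq:mean} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:helly}]
We use Helly's theorem as in \citet{CC05}, together with a block argument as in \citet{BHMZ20}. Since $\cC$ is an increasing union of compact convex sets, we may assume that it is compact.

Keep each observation independently with probability $1/2$. Divide each sample into $D+1$ blocks, of sizes at least $\lfloor n/(D+1)\rfloor$ and $\lfloor m/(D+1)\rfloor$ respectively. Let $\cC_j$ be the compact convex set of those $\pi\in\cC$ for which $\pi+w\ge0$ at all kept observations of the two $j$th blocks. If $V(\pi)\le u$ for some $\pi\in\cC$, then the observations counted by $V(\pi)$ are all discarded with conditional probability at least $2^{-u}$. So the probability in the lemma is at most $2^u\,\Pr(\bigcap_j\cC_j\ne\emptyset)$.

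Suppose that $\bigcap_j\cC_j$ is nonempty, and let $\pi^*$ be its point of least Euclidean norm in $\Pi\cong\R^D$. The sets $\cC_1,\ldots,\cC_{D+1}$ and the ball $\{\|\pi\|<\|\pi^*\|\}$ have empty intersection. By Helly's theorem so do $D+1$ of these sets, and the ball must be among them. Hence for some $j$, the point $\pi_j$ of least norm in $\bigcap_{i\ne j}\cC_i$ equals $\pi^*$, and in particular lies in $\cC_j$.

For fixed $j$, the point $\pi_j$ is determined by the other blocks. Given these, and writing $G=\{\pi_j+w<0\}$, the probability that $\pi_j\in\cC_j$ is at most
\[
\big(1-P(G)/2\big)^{\lfloor n/(D+1)\rfloor}\big(1-Q(G)/2\big)^{\lfloor m/(D+1)\rfloor}\le\exp\Big(1-\frac s{2D+2}\Big).
\]
A union bound over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:alt}]
On $\cU$ let $u=\operatorname{sgn}(q)(|q|-w)_+$, $r_1=r+u/2$ and $G=\{r+q+w<0\}$. Then $|u-q|\le w$, which gives the required bounds on $r_1$. On $\cU\setminus G$ we have $r+u\ge0$, and hence $r_1\ge(r+|u|)/4$.

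Leave $P$ and $Q$ unchanged outside $\cU$. Set both measures to zero on $G$, which contributes $\mu(G)$ to $\cH$. On $\cU\setminus G$ define
\[
(\dd P_1,\dd Q_1)=\begin{cases}(r_1\,\dd Q,\ \dd Q),&nr_1\le m,\\ (\dd P,\ (r/r_1)\,\dd Q),&nr_1>m.\end{cases}
\]
Nothing changes there if $u=0$. If $u\ne0$, the integrand of $\cH$ with respect to $Q$ is at most $nu^2/(4r_1)$ in the first case and $mu^2/(4r_1^2)$ in the second. In both cases this is at most
\[
\frac{u^2}{2\,v(r_1)}\le8\,\psi(|u|)\le8\,\psi(|q|).
\]
Since $\{u\ne0\}=\{|q|>w\}$, we obtain $\cH(P_1,Q_1)\le8\,\cI(q)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:norm}]
Let $a=P_1(\R^d)$ and $b=Q_1(\R^d)$. By the triangle inequality in $L_2$, we have $|\sqrt a-1|\le H(P,P_1)\le\sqrt{t/N}\le1/16$, and likewise for $b$. Hence $\delta=|a-b|\le4\sqrt{t/N}$, $a\in[3/4,4/3]$ and $|b/a-1|\le1/3$. Therefore $(P_1/a,\,Q_1/b,\,(b/a)p_1)$ belongs to $\cP(\beta,2L,2R)$.

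Since $H(P_1,P_1/a)=|\sqrt a-1|$, normalizing at most doubles both Hellinger distances. Thus
\[
\Big|\frac ba\,\ell(p_1-p)+\frac{b-a}a\,\ell(p)\Big|\le\Omega(4t),
\]
which implies both claims.
\end{proof}

\end{document}
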